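\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\begin{center}{\large\bf Darboux transformation and the classification of rational
solutions of the modified Veselov-Novikov equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every nonsingular decaying rational solution of the modified Veselov-Novikov
equation is shown to be an iterated binary Darboux transform of the zero
solution, with uniquely determined data. The masses of these solutions, and the
masses that they can concentrate at a blow-up point, are exactly the numbers
$\pi N$ with $N\neq2$.
\end{abstract}

\section{Introduction}

The modified Veselov-Novikov (mVN) equation \cite{Bog} belongs both to soliton
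theory and to the geometry of surfaces. Its linear problem is the Dirac equation
of the generalized Weierstrass representation. Its solutions therefore deform
surfaces in $\R^3$, and its conserved mass $\int U^2dxdy$ is a quarter of the
Willmore functional \cite{Kon,T1}.

Yu, Liu and Wang \cite{YLW} found a binary Darboux transformation (DT) for this
equation and used it to dress the zero solution. Such transformations can be
iterated by Gram determinants \cite{MS,Nim}. Taimanov identified the DT with the
inversion of surfaces \cite{T2} and applied it to minimal surfaces. From the
Enneper surface he obtained a rational solution of mass $3\pi$ which loses mass
$\pi$ at one singular point \cite{T3}. Quantized energies are also known for
soliton spheres, through the quaternionic Pl\"ucker formula \cite{FLPP,BP}. The
global well-posedness theorem of \cite{NPT} concerns the opposite sign of the
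nonlinearity, where no such blow-up occurs.

The papers \cite{YLW,T3} construct solutions, but do not say which solutions the
DT can reach. For the KdV and KP equations the decaying rational solutions have
long been classified \cite{AMM,AM,Kr1}. We know of no such result for the mVN
equation, and we prove one here. {\it A solution in $H^3(\R^2)$ which is a
nonsingular rational function of $x,y$ at uncountably many times is an iterated
DT of the zero solution.} We describe the transformations that occur and show
that the solution determines them. Polynomial seeds, such as the one in
\cite{T3}, do not suffice. Exponential seeds are needed too, and they give a
smooth rational solution whose amplitude grows at least like $t^2$.

The proof uses several known ideas. The expansion at the poles is the Painlev\'e
test \cite{WTC}. It yields a condition of trivial monodromy of the kind studied
in \cite{DG} and, for Dirac operators, in \cite{GN}. The construction of a wave
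function with simple poles follows Krichever's approach to scalar equations
\cite{Kr2}. The main additional steps are to exclude three families of polar
lines on which the Painlev\'e test degenerates, and to recover the seeds from the
residues of the wave function.

The plan is as follows. Section 2 recalls the equation and its linear problem.
Section 3 studies the iterated DT of the zero solution. Section 4 proves the
converse and gives examples. Section 5 contains concluding remarks.

\section{mVN equation and its linear problem}

Put $z=x+iy$ and $w=\bar z$. The mVN equation for a real function $U$ is
\begin{equation}\label{mvn}
\begin{gathered}
U_t=\Big(U_{zzz}+3U_zV+\frac32UV_z\Big)+\Big(U_{www}+3U_wW+\frac32UW_w\Big),\\
V_w=(U^2)_z,\qquad W=\bar V .
\end{gathered}
\end{equation}
A {\it solution} on a time interval $I$ will mean a function
$U\in C(I;H^3(\R^2))$ satisfying (\ref{mvn}) with $V(\cdot,t)\in L^2$. Then
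$V=\Pi(U^2)$, where $\Pi=\partial_w^{-1}\partial_z$ is a Fourier multiplier of
modulus one. Hence $V\in C(I;H^3)$ and $U\in C^1(I;L^2)$. A function of $x,y$ is
{\it regular rational} if it is a quotient of polynomials whose denominator has
no real zero.

\medskip
{\bf Lemma 1}. {\it Two solutions which agree at one time agree on their common
interval.}

{\it Proof}: Let $u,v$ be the differences and $U_+,V_+$ the sums of the two pairs
$(U,V)$, so that $v=\Pi(U_+u)$. The third order terms are skew, and
\[
\frac12\frac{d}{dt}\|u\|_2^2=2\,{\rm Re}\int\Big[\frac34(u^2V_+)_z
+\frac34\,U_+u\;\partial_z\Pi(U_+u)+\frac32\,uv\,\partial_zU_+\Big]dxdy .
\]
The first term integrates to zero. So does the second, because $\partial_z\Pi$
has an odd symbol. The third is at most $C\|u\|_2^2$, and Gronwall's inequality
applies. \eop

The spatial part of the linear problem is the Dirac equation for $\psi=(p,q)^T$,
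\begin{equation}\label{dirac}
p_w=Uq,\qquad q_z=-Up .
\end{equation}
In the notation of \cite{YLW}, $(p,q)=(\psi_2,-\psi_1)$. If $\psi$ solves
(\ref{dirac}), so does $\psi^*=(-\bar q,\bar p)^T$. For two solutions the form
\[
\omega(\psi,\psi')=pp'\,dz-qq'\,dw
\]
is closed, and $\omega(\psi^*,\psi'^*)=-\overline{\omega(\psi,\psi')}$. When
$U=V=0$ the full linear problem is
\begin{equation}\label{vac}
p_w=0,\qquad q_z=0,\qquad p_t=p_{zzz},\qquad q_t=q_{www}.
\end{equation}
In this case $\omega$ extends to a closed form with the same symmetry,
\[
\hat\omega=\omega+\big[(p_{zz}p'-p_zp'_z+pp'_{zz})-(q_{ww}q'-q_wq'_w+qq'_{ww})\big]dt .
\]

{\it Remarks:} 1) We extend analytic functions of $x,y$ to independent complex
$z,w$. The real plane is then $w=\bar z$, and $\bar f$ denotes
$\overline{f(\bar w,\bar z)}$. 2) Equation (\ref{mvn}) is invariant under the
rotations $z\to\epsilon z$ with $\epsilon^3=1$.

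\section{Iterated Darboux transformation of the zero solution}

A {\it seed of exponent} $\mu$ is a solution of (\ref{vac}) of the form
$e^\mu\times$polynomial, where $\mu=kz+k^3t$ or $\mu=kw+k^3t$ with $k\in\C$. If
$\mu=kz+k^3t\neq0$, then $q=0$.

By {\it Darboux data} $(S,\Omega)$ we mean a finite-dimensional complex space
$S=\bigoplus S_\mu$ with $S^*=S$, where $S_\mu$ consists of seeds of exponent
$\mu$, together with a symmetric bilinear form $\Omega$ on $S$ depending on
$z,w,t$, such that
\begin{enumerate}
\item[(a)] $d\Omega(\psi,\psi')=\hat\omega(\psi,\psi')$ and
$\Omega(\psi^*,\psi'^*)=-\overline{\Omega(\psi,\psi')}$;
\item[(b)] $\Omega(\psi,\psi')=e^{\mu+\mu'}\times$polynomial for
$\psi\in S_\mu$, $\psi'\in S_{\mu'}$;
\item[(c)] $\dim S_\mu=\dim S_{-\mu}$ for all $\mu$.
\end{enumerate}
A primitive of the form (b) always exists. It is unique if $\mu+\mu'\neq0$, and
otherwise it contains a free constant. Data given at one time extend uniquely to
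all times: evolve the seeds by (\ref{vac}) and integrate $\hat\omega$.

We can choose a basis $\psi_1,\dots,\psi_n,\psi_1^*,\dots,\psi_n^*$ of $S$ with
\begin{equation}\label{basis}
\psi_j=e^{k_jz+k_j^3t}\big((z^{d_j},0)^T+\mbox{terms of lower degree in }z,w\big),
\end{equation}
where the pairs $(k_j,d_j)$ are distinct. For $\mu\neq0$ this is Gaussian
elimination. In $S_0$, the leading coefficients of the seeds of a given degree
span a subspace of $\C^2$ which is invariant under $*$, and so is $0$ or $\C^2$.
Put
\[
N=\sum_{j=1}^n(2d_j+1).
\]
Let $\theta$ be the $2\times2n$ matrix of the basis, with rows $\bp,\bq$. By (a),
the matrix of $\Omega$ is
\[
\Omega=\begin{pmatrix}A&B\\ \bar B&-\bar A\end{pmatrix},\qquad A^T=A,\quad B^T=\bar B .
\]
The transformed potentials, which do not depend on the basis, are
\begin{equation}\label{dt}
U=\bp\,\Omega^{-1}\bq^T,\qquad V=\partial_z^2\log\det\Omega .
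\end{equation}
For $n=1$ this is, up to notation, the DT of \cite{YLW} on the zero background.
Eliminating the $2\times2$ blocks of $\Omega$ one at a time, in a suitable basis,
exhibits (\ref{dt}) as its $n$-fold iterate. We verify the formula directly.

\medskip
{\bf Lemma 2}. {\it Where $\det\Omega\neq0$, the function $U$ is real, $(U,V)$
satisfies (\ref{mvn}), and $U^2=\partial_z\partial_w\log\det\Omega$.}

{\it Proof}: Let $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$,
in $n\times n$ blocks. Then $(-\bar\bq,\bar\bp)=(\bp J,\bq J)$ and
$J^T\Omega J=-\bar\Omega$, so $U$ and $\det\Omega$ are real. Put
\[
s_j=\bp\,\Omega^{-1}\partial_z^j\bp^T,\qquad u_j=\bq\,\Omega^{-1}\partial_z^j\bp^T .
\]
From $\Omega_z=\bp^T\bp$ and $\Omega_w=-\bq^T\bq$ we get
$s_0=\partial_z\log\det\Omega$, $V=2s_1-s_0^2$ and
\begin{equation}\label{rec}
u_0=U,\qquad \partial_ws_j=Uu_j,\qquad u_{j+1}=\partial_zu_j+Us_j .
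\end{equation}
Thus $U^2=\partial_ws_0$ and $V_w=(U^2)_z$. The terms of $U_t$ which come from
$\bp_t$ and from the $\bp$-part of $\Omega_t$ are $u_3-s_2U+s_1u_1-s_0u_2$. By
(\ref{rec}), $u_1=U_z+s_0U$ and $u_2=U_{zz}+s_0U_z+(V+s_1)U$. Hence these terms
equal
\begin{align*}
\partial_zu_2+s_1u_1-s_0u_2&=U_{zzz}+(2V+2s_1-s_0^2)U_z+(V_z+\partial_zs_1-s_0V)U\\
&=U_{zzz}+3VU_z+\tfrac32V_zU .
\end{align*}
The substitution $(\bp,\bq,\Omega,z,w)\to(\bq,\bp,-\Omega,w,z)$ shows that the
remaining terms give the second bracket of (\ref{mvn}). \eop

{\bf Lemma 3}. {\it $\det\Omega$ is a nonzero constant multiple of a real
polynomial
\[
\tau(x,y,t)=|z|^{2N}+\mbox{terms of degree less than $2N$ in }x,y,
\]
and $\tau U$ is a polynomial.}

{\it Proof}: Divide the rows and columns of $\Omega$ by the exponentials of the
seeds. The result $\hat\Omega$ is a polynomial matrix, and
$\det\hat\Omega=\det\Omega$ by (c). The exponentials also cancel in (\ref{dt}),
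so $U\det\Omega$ is a polynomial. By (\ref{basis}), $\hat B_{ij}$ has degree at
most $d_i+d_j$ in $z,w$. So does $\hat A_{ij}-C_{ij}z^{d_i+d_j+1}$, where
\[
C_{ij}=\frac1{d_i+d_j+1}\quad\mbox{if }k_i+k_j=0,\qquad C_{ij}=0\quad\mbox{otherwise}.
\]
By (c), $C$ consists of square Cauchy blocks, so it is invertible. With
$\Lambda={\rm diag}(z^{d_j+1/2},\bar z^{d_j+1/2})$ we have, on the real plane,
\begin{equation}\label{asym}
\Lambda^{-1}\hat\Omega\Lambda^{-1}={\rm diag}(C,-C)+O(1/|z|).
\end{equation}
Taking determinants proves the lemma. \eop

{\bf Theorem 1}. {\it Let $I$ be a maximal interval of times at which $\tau$ has
no real zero. Then $I$ is open, and the following hold.
\begin{enumerate}
\item[(i)] Formula (\ref{dt}) gives a solution on $I$. It is rational in $x,y,t$,
satisfies $U,V=O(|z|^{-2})$, and has mass $\pi N$.
\item[(ii)] If $t_1$ is a finite endpoint of $I$, then $\tau(\cdot,t_1)$ has a
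finite nonempty set of real zeros. At each zero $z_0$,
\[
\lim_{\varepsilon\to0}\ \lim_{t\to t_1,\,t\in I}\int_{|z-z_0|<\varepsilon}U^2dxdy=\pi m,
\]
where $m\geq1$ is a sum of distinct odd positive integers.
\item[(iii)] The function $U(\cdot,t)$ at any one $t\in I$ determines $(S,\Omega)$.
\end{enumerate}}

{\it Proof}: (i) By Lemma 3 the real zeros of $\tau$ are bounded, locally
uniformly in $t$, so $I$ is open. Also $V=O(|z|^{-2})$ and
$U^2=\frac14\Delta\log\tau=O(|z|^{-3})$. Therefore the polynomial $\tau U$ has
degree at most $2N-2$ in $x,y$, and $U\in C(I;H^3)$. The mass is the flux of
$\frac14\nabla\log\tau$ through the circle at infinity, which is $\pi N$.

(ii) There is a zero $z_0$ because $I$ is maximal. Put $\zeta=z-z_0$. The kernel
of $\Omega(z_0,t_1)$ is invariant under $*$. Arguing as for (\ref{basis}), with
vanishing orders in place of degrees, we find a basis $\varphi_i,\varphi_i^*$ of
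this kernel with
\[
\varphi_i=(\zeta^{n_i},0)^T+O(|\zeta|^{n_i+1})
\]
at time $t_1$, the $n_i$ being distinct. Complete it to a basis of $S$. The rows
of $\Omega$ belonging to $\varphi_i,\varphi_i^*$ vanish at $z_0$, so they are
$O(|\zeta|^{n_i+1})$. Divide these rows and the corresponding columns by
$\zeta^{n_i+1/2}$ and $\bar\zeta^{n_i+1/2}$. As $\zeta\to0$ the resulting matrix
tends to a block diagonal one. Its blocks are $\pm\big((n_i+n_j+1)^{-1}\big)$ and
the restriction of $\Omega(z_0,t_1)$ to the complement, and all are invertible.
Hence
\[
\tau(\cdot,t_1)=c|\zeta|^{2m}+O(|\zeta|^{2m+1}),\qquad c\neq0,\quad m=\sum(2n_i+1).
\]
So the zeros are isolated. The claim follows by writing the integral as the flux
of $\frac14\nabla\log\tau$ through $|\zeta|=\varepsilon$.

(iii) Fix $t$. By (\ref{asym}), $s_j=O(1/|z|)$. Hence (\ref{rec}) and Liouville's
theorem determine all $s_j,u_j$ from $U$. These are the derivatives at $z'=z$ of
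the entire function $z'\mapsto\theta\Omega^{-1}\bp(z')^T$. The same argument
applies to $\bq$. Thus $U$ determines the kernel
$(\theta\Omega^{-1})(X)\,\theta(X')^T$ for $X,X'\in\R^2$.

The columns of $\theta\Omega^{-1}$ are linearly independent functions. Indeed, if
$\theta\Omega^{-1}c\equiv0$, then $d(\Omega^{-1}c)=0$, so $\Omega^{-1}c$ is a
constant vector annihilated by $\theta$, and $c=0$. Consequently the rows of the
kernel, as functions of $X'$, span $S$. So $U$ determines $S$ and then, for a
fixed basis, $\theta\Omega^{-1}$. Two choices of $\Omega$ differ by a constant
matrix $C_0$. The equality $\theta\Omega^{-1}=\theta(\Omega+C_0)^{-1}$ gives
$\theta\Omega^{-1}C_0=0$, so $C_0=0$. \eop

\section{Completeness of the Darboux transformation}

We now show that there are no other rational solutions. The link between the
equation and the DT is the following property of a real function $U(x,y)$, in
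which $P,Q$ are polynomials:
\begin{equation}\label{tm}
U=\frac PQ,\qquad Q>0\mbox{ on }\R^2,\quad Q\mbox{ squarefree},\quad
U^2=\partial_z\partial_w\log Q .
\end{equation}
Write $\Gamma=\{Q=0\}\subset\C^2$. Every line $z={\rm const}$ or $w={\rm const}$
meets the real plane. So if $Q$ has no real zero, $\Gamma$ contains no such line.
Near a generic point, $\Gamma$ is then given by $\phi=w-g(z)=0$, with
$\gamma(z)=\phi_z\neq0$. We use Laurent expansions in $\phi$ with coefficients
depending on $z$. Note that $\partial_z\partial_w\log\phi=-\gamma\phi^{-2}$.

\medskip
{\bf Lemma 4}. {\it If a solution $U$ is regular rational at uncountably many
times, then it satisfies (\ref{tm}) at one of them.}

{\it Proof}: {\it Step 1: choice of the time.} At uncountably many times the
reduced numerators have the same degree, and so do the reduced denominators. One
of these times, $t_0$, is a limit of others, $t_j$. Write $U(t_0)=P/Q$ and
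$U(t_j)=P_j/Q_j$ in lowest terms, with $Q>0$ and with $Q_j$ of unit norm. Along a
subsequence $Q_j\to Q_\infty\neq0$. Then $Q_\infty U(t_0)=\lim P_j$ is a
polynomial, so $Q_\infty$ is a constant multiple of $Q$. The polynomials
\[
QQ_j\,\frac{U(t_j)-U(t_0)}{t_j-t_0}
\]
have bounded degree and converge in $L^2_{\rm loc}$. Hence $Q^2U_t(t_0)$ is a
polynomial. From now on $t=t_0$.

{\it Step 2: continuation to $\C^2$.} The function
\[
V(z)+\int_{\bar z}^w(U^2)_z(z,w')\,dw'
\]
is holomorphic in $(z,w)$ by the constraint in (\ref{mvn}), and equals $V$ on the
real plane. Outside a finite set of values of $z$, the distinct roots of
$Q(z,\cdot)$ stay finite and separate, and they never equal $\bar z$. So this
function continues along every path which avoids $\Gamma$ and finitely many lines
$z={\rm const}$. The same holds for $W$, with $z$ and $w$ exchanged. Equation
(\ref{mvn}) and $W_z=(U^2)_w$ persist under continuation. Near a generic point of
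$\Gamma$, each of $V,W$ is a meromorphic function plus a holomorphic multiple of
$\log\phi$.

Let $U=\alpha\phi^{-m}+\dots$ along a component of $\Gamma$, with
$\alpha\neq0$. The pole of $U_t$ has order at most $2m$. The logarithms
contribute to (\ref{mvn}) only terms $O(\phi^{-m-1}\log\phi)$. Neither affects
the orders used below.

{\it Step 3: components with $\gamma^3\not\equiv-1$.} The constraints give
$V\sim\gamma\alpha^2\phi^{-2m}$ and $W\sim\gamma^{-1}\alpha^2\phi^{-2m}$. The
leading linear and cubic terms on the right of (\ref{mvn}) are
\[
-(1+\gamma^3)\big[m(m+1)(m+2)\alpha\phi^{-m-3}+6m\gamma^{-1}\alpha^3\phi^{-3m-1}\big].
\]
Hence $m=1$ and $\alpha^2=-\gamma$. Write $U=\alpha\phi^{-1}+\beta+O(\phi)$. Then
\begin{align*}
V&=-\gamma^2\phi^{-2}+(\gamma'+2\alpha\beta\gamma)\phi^{-1}+O(\log\phi),\\
W&=-\phi^{-2}+2\alpha\beta\gamma^{-1}\phi^{-1}+O(\log\phi).
\end{align*}
Using $2\gamma\alpha'=\alpha\gamma'$, the coefficients of $\phi^{-3}$ in the six
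terms on the right of (\ref{mvn}) are, in order,
\[
9\alpha\gamma\gamma',\quad -\tfrac92\alpha\gamma\gamma'+6\beta\gamma^3,\quad
-\tfrac92\alpha\gamma\gamma'+6\beta\gamma^3,\quad 0,\quad 6\beta,\quad 6\beta .
\]
Their sum is $12\beta(1+\gamma^3)$, so $\beta=0$. Thus
\begin{equation}\label{loc}
U^2=\partial_z\partial_w\log\phi+O(1).
\end{equation}

{\it Step 4: there are no other components.} A component with
$\gamma^3\equiv-1$ is a line. After a rotation it is $\eta=y-y_0=0$, with
$y_0\in\C$. Write $U=\alpha(x)\eta^{-m}+\dots$, and put $G=V+W$, $H=i(V-W)$.
Equation (\ref{mvn}) and the constraints give
\begin{gather*}
U_t=\tfrac14(U_{xxx}-3U_{xyy})+\tfrac32(U_xG-U_yH)+\tfrac34U(G_x-H_y),\\
G_x+H_y=2(U^2)_x .
\end{gather*}
As in Step 3, $G=-2\alpha^2\eta^{-2m}+\dots$, and therefore
$H=\frac{8\alpha\alpha'}{1-2m}\eta^{1-2m}+\dots$. The coefficient of $\eta^{-3m}$
in the first equation is
\[
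-\alpha'\Big[\Big(12+\frac{12m}{2m-1}\Big)\alpha^2+\frac32\delta_{m1}\Big]=0 .
\]
So $\alpha$ is a nonzero constant.

Choose $\varepsilon>0$ so that the leading coefficient of $Q$, as a polynomial in
$x$, has no zero in $0<|\eta|\leq\varepsilon$. Since $U\in H^3$ tends to zero at
real infinity, $\deg_xP<\deg_xQ$. Hence $U\to0$ uniformly on
$|\eta|=\varepsilon$ as $x\to+\infty$.

For large $x$, the poles of $U$ inside this circle are $\eta=0$ and $r\geq0$
algebraic branches $\eta_j(x)\to0$. Their Puiseux series show that
$\eta_j',\eta_j''\to0$. These branches are not lines, so they belong to
components covered by Step 3. By (\ref{loc}),
\[
-4U^2=\frac{1+\eta_j'^2}{(\eta-\eta_j)^2}+\frac{\eta_j''}{\eta-\eta_j}+O(1).
\]
Thus at $\eta_j$ the residue of $2iU$ tends to $\pm1$, and the residue of
$-4\eta U^2$ tends to $1$. Now integrate over the circle and let $x\to+\infty$.
If $m\geq2$, the integral of $\eta^{m-1}U$ gives $\alpha=0$. If $m=1$, the
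integral of $2iU$ shows that $2i\alpha$ is an integer, and the integral of
$-4\eta U^2$ gives $(2i\alpha)^2+r=0$. Again $\alpha=0$, a contradiction.

Therefore $Q$ is squarefree and (\ref{loc}) holds on every component. The
function $U^2-\partial_z\partial_w\log Q$ has no poles, so it is a polynomial. It
tends to zero along generic real rays, so it vanishes. \eop

In the next three lemmas $U\not\equiv0$ satisfies (\ref{tm}), and time plays no
role. For a rational function, $O(1/z)$ refers to $z\to\infty$ with $w$ fixed and
generic, and similarly for $O(1/w)$. Since $U^2=\partial_w(Q_z/Q)$, we have
$U=O(1/w)$, and the Laurent series of $U$ in $w$ at a point of $\Gamma$ has no
constant term. The same holds with $z$ and $w$ exchanged.

\medskip
{\bf Lemma 5}. {\it There are a constant $\nu\times\nu$ matrix $K$ in Jordan
form, a cyclic vector $v$ for $K$, and a $2\times\nu$ matrix $\Xi$ with rows
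$\Xi_1,\Xi_2$, such that $Q\Xi$ is polynomial, $\Xi=O(1/z)$, $\Xi_2=O(1/w)$,
$\Xi_2v=-U$, and
\[
\psi(k)=e^{kz}\big((1,0)^T+\Xi v_k\big),\qquad v_k=(k-K)^{-1}v,
\]
solves (\ref{dirac}) for all $k$ outside the spectrum of $K$.}

{\it Proof}: Let $\mathcal E$ be the space of pairs $(a,b)$ such that $Qa$ and
$Qb$ are polynomials, $a_w=Ub$, both $a$ and $b$ are $O(1/z)$, and $b=O(1/w)$.
Then $a$ is bounded as $w\to\infty$. So $Qa,Qb$ have bounded degrees, and
$\mathcal E$ is finite-dimensional. For $(a,b)\in\mathcal E$, and also for
$(a,b)=(1,0)$, we claim that there is a unique $R(a,b)=(a^+,b^+)\in\mathcal E$
with
\[
b^+=-b_z-Ua .
\]

Near a generic point of $\Gamma$ we have
$U=\alpha\phi^{-1}+\lambda\phi+\dots$, with $\alpha^2=-\gamma$. Write
$a=\sum_{j\geq-1}a_j\phi^j$ and $b=\sum_{j\geq-1}b_j\phi^j$. The equation
$a_w=Ub$ gives
\[
a_{-1}=-\alpha b_{-1},\qquad b_0=0,\qquad a_1=\alpha b_1+\lambda b_{-1}.
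\]
The coefficients of $\phi^{-2}$ and $\phi^0$ in $b_z+Ua$ are therefore
\[
-\gamma b_{-1}+\alpha a_{-1}=0,\qquad \gamma b_1+\alpha a_1+\lambda a_{-1}=0 .
\]
So $Qb^+$ is a polynomial, and $Ub^+$ has zero residues as a function of $w$.
Clearly $b^+$ is $O(1/z)$ and $O(1/w)$.

It follows that $Ub^+$ has a rational primitive in $w$, with at most simple poles
on $\Gamma$ and possibly with poles on lines $z={\rm const}$. Expand this
primitive in partial fractions in $z$. Its polynomial part and its principal
parts on those lines are independent of $w$, because $Ub^+$ has no such parts.
Subtracting them gives $a^+$. Two choices of $a^+$ differ by a polynomial in $z$
which is $O(1/z)$, so $a^+$ is unique. This proves the claim, and $R$ is linear.

Let the columns of $\Xi$ be a Jordan basis for $R$ on the span of the
$R^j(1,0)$, $j\geq1$. Define $K$ and $v$ by $R\Xi=\Xi K$ and $R(1,0)=\Xi v$. Then
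$v$ is cyclic, and
\[
\Xi_2v=-U,\qquad \partial_w\Xi_1=U\Xi_2,\qquad \partial_z\Xi_2+U\Xi_1=-\Xi_2K .
\]
These identities give (\ref{dirac}) for $\psi(k)$. \eop

Put $f=v^Te^{-K^Tz}$ and
\[
\vartheta=\begin{pmatrix}-f&0\\0&\bar f\end{pmatrix},
\]
a $2\times2\nu$ matrix with rows $\vartheta_1,\vartheta_2$. Its columns solve the
Dirac equation with zero potential. They are linearly independent because $v$ is
cyclic.

\medskip
{\bf Lemma 6}. {\it There are rational $\nu\times\nu$ matrices
$Y_1,Y_2=O(1/z)$ such that
\[
M=\begin{pmatrix}M_1&M_2\\ \bar M_2&-\bar M_1\end{pmatrix},\qquad
M_1=e^{K^Tz}Y_1e^{Kz},\quad M_2=e^{K^Tz}Y_2e^{\bar Kw},
\]
is symmetric, is holomorphic off $\Gamma$, and satisfies}
\begin{equation}\label{ric}
dM=-M\,\omega(\vartheta,\vartheta)\,M,\qquad U=\vartheta_1M\vartheta_2^T .
\end{equation}

{\it Proof}: For generic $w$ let $z_i$ be the roots of $Q(\cdot,w)$. Write
\[
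\Xi_1=\sum_i\frac{r_i}{z-z_i},\qquad -\bar\Xi_2=\sum_i\frac{r_i'}{z-z_i},
\]
with row vectors $r_i,r_i'$, and define
\[
Y_1=\sum_i\frac{r_i^Tr_i}{z-z_i},\qquad Y_2=\sum_i\frac{r_i^Tr_i'}{z-z_i}.
\]
These sums are symmetric in the roots, hence rational in $z,w$. We claim that for
generic $k,l$ the functions
\[
F_1=e^{(k+l)z}\Big(\frac1{k+l}-v_k^TY_1v_l\Big),\qquad
F_2=-e^{kz+\bar lw}\,v_k^TY_2\overline{v_l}
\]
are primitives of $\omega(\psi(k),\psi(l))$ and $\omega(\psi(k),\psi(l)^*)$
respectively.

Consider either pair of solutions $(p,q)$, $(p',q')$, and the corresponding $F$.
The function $Up=-q_z$ has no residue at $z_i$, and $U$ has no constant term
there. Hence $p=\rho_i(z-z_i)^{-1}+O(z-z_i)$, and likewise for $p'$. So
$pp'=\rho_i\rho_i'(z-z_i)^{-2}+O(1)$. By construction $F$ has a simple pole at
$z_i$ with residue $-\rho_i\rho_i'$. Thus $F_z-pp'$, divided by the exponential
in $F$, is a rational function of $z$ which has no poles and is $O(1/z)$. It
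therefore vanishes. Since $\omega$ is closed, $F_w+qq'$ is then independent of
$z$. It is also a rational function times an exponential which depends on $z$, so
it vanishes too. This proves the claim.

The function $\overline{F_2(l,k)}$ is a primitive of the same form as $F_2(k,l)$,
and is a rational multiple of the same exponential. So the two are equal. The
vectors $v_k$ span $\C^\nu$, hence $Y_2^T=\bar Y_2$, and $M$ is symmetric.

Multiply the claim by powers of $k$ and of $l$ (of $\bar l$ in the case of $F_2$)
and integrate over large circles $|k|>|l|$. The term $(k+l)^{-1}$ drops out, and
\[
\frac1{2\pi i}\oint k^je^{kz}v_k\,dk=e^{Kz}K^jv .
\]
Since $v$ is cyclic, we obtain
\[
dM=-\omega(\Theta,\Theta),\qquad \Theta=\big(\Xi e^{Kz},\,(\Xi e^{Kz})^*\big).
\]
Here the lower blocks follow by conjugation. In particular the meromorphic matrix
$M$ has no poles off $\Gamma$.

Finally, divide $F_z=pp'$ by the exponential and let $k\to\infty$. As
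$kv_k\to v$, we get $\Xi_1=-v^TY_1$ and $\bar\Xi_2=v^TY_2$. Together with their
conjugates, these identities say that $\Theta=\vartheta M$. This gives the first
equation of (\ref{ric}). Also
$\vartheta_1M\vartheta_2^T=-v^TY_2\bar v=-\bar\Xi_2\bar v=U$. \eop

{\bf Lemma 7}. {\it $U$ is the value at $t=0$ of (\ref{dt}) for Darboux data such
that $\tau(\cdot,0)$ has no real zero.}

{\it Proof}: It is enough to construct the data at $t=0$. For constant $c$,
(\ref{ric}) is a linear homogeneous system for $Mc$, with smooth coefficients on
the real plane. Hence the kernel of $M$ is constant. As $M$ is symmetric, its
range $\mathcal R$ is constant too. Let the columns of $E$ be a basis of
$\mathcal R$. Then
\[
M=E\,\Omega^{-1}E^T
\]
for a symmetric matrix $\Omega$ which is invertible on the real plane. Put
$\theta=\vartheta E$ and $S=\vartheta\mathcal R$. Then (\ref{ric}) becomes
$d\Omega=\omega(\theta,\theta)$ and $U=\bp\,\Omega^{-1}\bq^T$. In particular
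$\Omega$ is entire, and the formula for $M$ holds everywhere off $\Gamma$. At
each such point, with $M$ evaluated at that point,
\begin{equation}\label{inv}
\Omega(\vartheta Mc,\vartheta Mc')=c^TMc' .
\end{equation}

{\it Property (a).} We have $\vartheta^*=-\vartheta J$ and $J^TMJ=-\bar M$. At a
real point this gives $(\vartheta Mc)^*=\vartheta MJ\bar c$. So $S^*=S$, and
(\ref{inv}) gives the reality condition.

{\it Property (b).} Since $K$ is in Jordan form, the $j$-th column of $\vartheta$
is a seed of some exponent $\mu_j$, and $M_{ij}=e^{-\mu_i-\mu_j}\times$rational.
Distinct exponentials are linearly independent over the rational functions. Hence
the kernel of $M$, and with it $\mathcal R$, is spanned by vectors each supported
on columns of a single exponent. Thus $S=\bigoplus S_\mu$. In a basis of seeds,
the entries of $\Omega^{-1}$ are $e^{-\mu-\mu'}\times$rational. So the entries of
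$\Omega$ are $e^{\mu+\mu'}\times$rational. They are entire, so the rational
factors are polynomials.

{\it Property (c).} Applying $*$, it suffices to treat exponents $\kappa z$ with
$\kappa\neq0$. Suppose that $\dim S_{\kappa z}>\dim S_{-\kappa z}$. For
$c\in\C^\nu$ put $c(z)=e^{-K^Tz}c$, so that $f(z+s)c=f(s)c(z)$. Define a constant
bilinear form $(Tc)^Tc'$ as follows. If $fc$ has exponent $\kappa z$ and $fc'$
has exponent $\kappa'z\neq-\kappa z$, it is the value at $0$ of the primitive of
$(fc)(fc')$ of the form $e^{(\kappa+\kappa')z}\times$polynomial. On all other
pairs of exponents it is zero.

Fix a generic $w_0$ and a large $z_0$. By the assumption on dimensions, there is
a nonzero $\varphi=\vartheta(c,0)\in S_{\kappa z}$ with
$\Omega(\varphi,S_{-\kappa z})=0$ at $(z_0,w_0)$. By (b) and translation, at this
point
\[
\Omega(\varphi,\vartheta(c',c''))=(Tc(z_0))^Tc'(z_0)\qquad
\mbox{for all }(c',c'')\in\mathcal R .
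\]
Since $\Omega$ is nondegenerate, (\ref{inv}) gives
$(c,0)=M\big(e^{-Kz_0}Tc(z_0),0\big)$. The first component of this equation is
\[
c(z_0)=Y_1(z_0,w_0)\,T\,c(z_0).
\]
This is impossible for large $z_0$, because $Y_1=O(1/z)$ and $c(z_0)\neq0$. \eop

We can now state the main result.

\medskip
{\bf Theorem 2}. {\it Let $U$ be a solution of the mVN equation on an interval
$I$. The following are equivalent.
\begin{enumerate}
\item[(i)] $U(\cdot,t)$ is regular rational for uncountably many $t\in I$.
\item[(ii)] $U(\cdot,t)$ satisfies (\ref{tm}) for some $t\in I$.
\item[(iii)] $U$ is given on all of $I$ by (\ref{dt}), for Darboux data such that
$\tau$ has no real zero for $t\in I$.
\end{enumerate}
The data in (iii) are unique. Every real function satisfying (\ref{tm}) is the
initial value of such a solution.}

{\it Proof}: Theorem 1 shows that (iii) implies (i) and that the data are unique.
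Lemma 4 shows that (i) implies (ii).

Let $U_0$ satisfy (\ref{tm}). Lemma 7 provides data for it, with $S=0$ if
$U_0=0$. By Theorem 1 they define a solution $\tilde U$ with $\tilde U(0)=U_0$, on
a maximal open interval $\tilde I\ni0$. This proves the last assertion.

Now assume (ii). After a shift of time, $U(0)=U_0$. By Lemma 1, $U=\tilde U$ on
$I\cap\tilde I$. At a finite endpoint of $\tilde I$ the mass of $\tilde U$
concentrates at a point, whereas $U$ is continuous in $L^2$ on $I$. So $I$
contains no endpoint of $\tilde I$, and $I\subset\tilde I$. \eop

To obtain examples, take seeds $\psi_j=(p_j,0)^T$ with $p_1$ a polynomial, and
$B=e_1e_1^T$. Let $A'$ be $A$ without its first row and column, with $\det A'=1$
if $n=1$. Block elimination in (\ref{dt}) gives
\begin{equation}\label{rank1}
\tau={\rm const}\cdot\big(|\det A|^2+|\det A'|^2\big),\qquad
U=\frac{|\Phi_z|}{1+|\Phi|^2},\quad \Phi=\frac{\det A'}{\det A}.
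\end{equation}

{\bf Corollary}. {\it The masses of nonzero regular rational solutions are
exactly the numbers $\pi N$ with $N$ a positive integer, $N\neq2$. Each is the
mass of a solution which is smooth for all $t\in\R$. The masses which such
rational solutions can concentrate at one point in finite time are exactly the
same numbers.}

{\it Proof}: If $N=2$, then $n=2$, $d_1=d_2=0$ and $k_1\neq k_2$. By (c),
$k_1=-k_2\neq0$. Then (b) forces $B=0$, so $U=0$, which contradicts Theorem 1(i).
A concentrated mass $2\pi$ is excluded by Theorem 1(ii), as $2$ is not a sum of
distinct odd positive integers.

Put $h_d=e^{t\partial_z^3}z^d$ and use (\ref{rank1}). For $N=2d+1$ take $n=1$ and
$p_1=h_d$. Then $\tau$ never vanishes. For $N=2d+2$ with $d\geq1$, take
$p_1=h_d$, $p_2=1$, $A_{22}=z$ and $A_{12}=h_{d+1}/(d+1)+i$. At the only root
$z=0$ of $\det A'$ we have $\det A=-A_{12}(0,t)^2\neq0$. Again $\tau$ never
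vanishes.

To concentrate a mass $\pi m$, normalize $A=0$ at $z=t=0$. For $m=2d+1$ take
$n=2$ and $p_2=h_d$. For $m=2d+2$ with $d\geq1$, take $n=3$, $p_2=1$ and
$p_3=h_d+\lambda h_{3s-1}$. Here $3s-1>d$, and $\lambda$ is chosen so that
$A_{23}(0,1)\neq0$. In both cases the kernel of $\Omega$ at $z=t=0$ has the
vanishing orders which give $m$ in the proof of Theorem 1(ii). It remains to
choose $p_1$ so that $\tau$ has real zeros at only finitely many times.

At $t=1$ the matrix $A'$ has corank one at each root $z_1$ of $\det A'$. For
$n=3$ this holds because $A_{22}=z$ and $A_{23}(0,1)\neq0$. If the seed $\psi$
spans its kernel, then $\det A(z_1,1)$ is a nonzero multiple of the square of
\[
\int_{(0,0)}^{(z_1,1)}\hat\omega(\psi_1,\psi).
\]
For $p_1=e^{kz+k^3t}=\sum k^jh_j/j!$ this integral equals
$e^{kz_1+k^3}r_1(k)-r_0(k)$, with $r_0,r_1$ rational and $r_1\neq0$. This is not
identically zero, so the integral is a nonzero linear functional of the
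polynomial $p_1$. For generic $p_1$ of large degree, $\det A$ and $\det A'$ are
therefore coprime at $t=1$. Their leading coefficients in $z$ are constant, as in
Lemma 3. So their resultant is a nonzero polynomial in $t$, as required. \eop

As an example, consider $N=3$. By Theorem 2 there are two families. The first has
one polynomial seed of degree one, and contains the solution of \cite{T3}. The
second has three seeds of degree zero, with $k_j=0,k,-k$. Take $k=1/2$,
$B=e_1e_1^T$ and $\xi=z+3t/4$. After removing the exponentials,
\[
\hat A=\begin{pmatrix}z&2&-2\\2&1&\xi\\-2&\xi&-1\end{pmatrix},
\]
and (\ref{rank1}) gives
\[
U=\frac{|\xi^2-3|^2}{|z(\xi^2+1)+8\xi|^2+|\xi^2+1|^2}.
\]
The denominator never vanishes, so this solution is smooth for all $t$ and has
mass $3\pi$. For large $|t|$ the polynomial $z(\xi^2+1)+8\xi$ has a root near
$\xi=i$. At that root $U=|\xi^2-3|^2|z|^2/(64|\xi|^2)$, so
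\[
\sup_{\R^2}U(\cdot,t)\geq\Big(\frac9{64}+o(1)\Big)t^2\qquad(|t|\to\infty).
\]
Thus the solution blows up in infinite time. By Theorem 1(iii) it cannot be
obtained from polynomial seeds.

\section{Conclusions}

The binary Darboux transformation, iterated on the zero solution, produces every
nonsingular decaying rational solution of the mVN equation. The data are
determined by the solution, and the one algebraic identity (\ref{tm}) identifies
these solutions. Their masses and their concentrated masses are the positive
integer multiples of $\pi$ other than $2\pi$.

The classification does not cover solutions on a nonzero background, or solutions
containing exponentials such as the three-parameter family of \cite{YLW}. It also
leaves the lifespan of each solution to be read off from the real zeros of the
explicit polynomial $\tau$. It would be of interest to describe in geometric terms
the data for which this lifespan is infinite.

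\end{document}
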